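# A short proof of the large $N$ limit of the two-dimensional Yang–Mills partition function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lemoine computed the large $N$ limit of the $\mathrm U(N)$ and $\mathrm{SU}(N)$ Yang–Mills partition functions on every closed surface of non-positive Euler characteristic. We give a short, self-contained proof of the whole result, including the non-orientable and zero-area cases. On the torus and the Klein bottle, discarding a variance term from the Casimir number leaves a product of geometric series. On the other surfaces, one bound on dimensions reduces the result to the inequality $4>e$.

## 1. The theorem

The irreducible representations of $\mathrm U(N)$ are indexed by the integer vectors $\lambda=(\lambda_1\ge\dots\ge\lambda_N)$. Those of $\mathrm{SU}(N)$ are indexed by the set $W=W_N$ of such vectors with $\lambda_N=0$. Write $\bar\lambda=\frac1N\sum_i\lambda_i$. The dimension and the Casimir numbers are

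$$
d_\lambda=\prod_{i<j}\frac{\lambda_i-\lambda_j+j-i}{j-i},\qquad
c_2(\lambda)=\frac1N\Big(\sum_i\lambda_i^2+\sum_{i<j}(\lambda_i-\lambda_j)\Big),\qquad
c_2'(\lambda)=c_2(\lambda)-\bar\lambda^2 .
$$

Let $G$ be $\mathrm U(N)$ or $\mathrm{SU}(N)$, and put $c=c_2$ or $c=c_2'$ respectively. Fix an area $T\ge0$ and set $q=e^{-T/2}$. The partition functions of the orientable and non-orientable closed surfaces of genus $g$ are

$$
Z_G(g,T)=\sum_{\lambda\in\widehat G}q^{c(\lambda)}d_\lambda^{2-2g},
\qquad
Z_G^-(g,T)=\sum_{\lambda\in\widehat G}q^{c(\lambda)}d_\lambda^{2-g}\,\iota_\lambda^{\,g}.
$$

Here $\iota_\lambda=\int_G\chi_\lambda(u^2)\,du$ is the Frobenius–Schur indicator. For $0<q<1$ let

$$
\theta(q)=\sum_{n\in\mathbb Z}q^{n^2},\qquad \phi(q)=\prod_{k\ge1}(1-q^k).
$$

**Theorem** (Lemoine [1, Theorems 1.1 and 1.2]). *As $N\to\infty$, the partition functions have the following limits.*

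| Surface | Function | Area | $\mathrm U(N)$ | $\mathrm{SU}(N)$ |
|---|---|---|---|---|
| torus | $Z_G(1,T)$ | $T>0$ | $\theta(q)/\phi(q)^2$ | $1/\phi(q)^2$ |
| Klein bottle | $Z^-_G(2,T)$ | $T>0$ | $1/\phi(q^2)$ | $1/\phi(q^2)$ |
| orientable, $g\ge2$ | $Z_G(g,T)$ | $T>0$ | $\theta(q)$ | $1$ |
| non-orientable, $g\ge3$ | $Z^-_G(g,T)$ | $T\ge0$ | $1$ | $1$ |

*Moreover, $Z_{\mathrm{SU}(N)}(g,0)\to1$ for every $g\ge2$.*

### Previous proofs

**Torus and Klein bottle.** Following an idea of Gross and Taylor [2], the proof in [1] encodes a weight by two partitions and an integer. It expresses the Casimir number through the contents of two Young diagrams, bounds these contents in two ways, and splits the sum into four regions. The two groups and the two surfaces are treated separately.

Dahlqvist and Lemoine [3] extended the orientable limits to all classical groups. For the torus, Lemoine and Maïda [4, 5] recast the partition method using random partitions and a domination lemma, and obtained full expansions in $1/N$. See also the survey [6]. For the Klein bottle I know only the argument of [1].

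**Higher genus.** The key fact is that $\sum_{\lambda\in W}d_\lambda^{-s}\to1$. It is proved in [1] for $s>1$, with an additional argument for non-orientable genus $3$.

Guralnick, Larsen and Manack [7] had proved it for every $s>0$, and theirs is the shortest earlier argument I know. They apply the arithmetic–geometric mean inequality to Weyl's formula. They then estimate a double harmonic sum for each node of the Dynkin diagram, and control the resulting product of zeta values by splitting it into two ranges. Refinements appear in [8, 9].

### What is new

The theorem is Lemoine's. The contribution here is the proof, which makes two simplifications.

1. **One estimate treats the torus and the Klein bottle, for both groups.** Earlier proofs compare the Casimir number with its large $N$ limit, and the difference can have either sign. We compare it with its exact linear part at finite $N$. The difference is then a variance, and the comparison sum is an explicit product. The same variance controls the passage from $\mathrm{SU}(N)$ to $\mathrm U(N)$. This removes the encoding by partitions, the content formula, the content bounds and all cutoffs.

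2. **One exponent suffices in higher genus.** The use of the arithmetic–geometric mean inequality comes from [7]. We observe that every node can be given the same exponent $\log N$, so that the product becomes a power of a single zeta value. Self-duality doubles the exponent, which settles non-orientable genus $3$ as well. We never need to distinguish real from quaternionic representations.

The only representation theory we use is the following textbook fact [10, Chapters II and VI].

> **(F)** The indicator $\iota_\lambda$ is $\pm1$ if the representation is self-dual, and $0$ otherwise. The dual of $\lambda$ is $(-\lambda_N,\dots,-\lambda_1)$, taken modulo constant vectors in the case of $\mathrm{SU}(N)$.

## 2. Rewriting the sums

Assume $N\ge3$. The gaps, or Dynkin labels,
$$m_k=\lambda_k-\lambda_{k+1}\qquad(1\le k\le N-1)$$
identify $W$ with $\mathbb Z_{\ge0}^{N-1}$. Let $S\subset W$ be the set where $m_k=m_{N-k}$ for all $k$. Define the non-negative quantities

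$$
L=\frac1N\sum_{i<j}(\lambda_i-\lambda_j),\qquad
V=\frac1N\sum_i(\lambda_i-\bar\lambda)^2=\frac1{N^2}\sum_{i<j}(\lambda_i-\lambda_j)^2 .
$$

As in [1], write each weight of $\mathrm U(N)$ uniquely as $\lambda+n=(\lambda_1+n,\dots,\lambda_N+n)$, with $\lambda\in W$ and $n\in\mathbb Z$. The shift does not change $d_\lambda$, $L$ or $V$. Since $V=\frac1N\sum_i\lambda_i^2-\bar\lambda^2$, the definitions give

$$
c_2'(\lambda)=L+V,\qquad c_2(\lambda+n)=L+V+(n+\bar\lambda)^2 .
$$

Summing over $n$, with $T>0$ in the case of $\mathrm U(N)$, we get

$$
Z_G(g,T)=\sum_{\lambda\in W}f(\bar\lambda)\,q^{L+V}d_\lambda^{2-2g},
\qquad
f(x)=\begin{cases}1&\text{for }\mathrm{SU}(N),\\ \sum_{n\in\mathbb Z}q^{(n+x)^2}&\text{for }\mathrm U(N).\end{cases}
\tag{1}
$$

By (F), a weight $\lambda\in W$ is self-dual for $\mathrm{SU}(N)$ exactly when $\lambda_i+\lambda_{N+1-i}$ does not depend on $i$, that is, when $\lambda\in S$. The common value is then $2\bar\lambda$, which is therefore an integer. The weight $\lambda+n$ is self-dual for $\mathrm U(N)$ exactly when $\lambda\in S$ and $n=-\bar\lambda$. So for $\lambda\in S$ the number of self-dual shifts is $\cos^2(\pi\bar\lambda)\in\{0,1\}$, and

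$$
Z^-_G(2,T)=\sum_{\lambda\in S}f(\bar\lambda)\,q^{L+V},
\qquad
f(x)=\begin{cases}1&\text{for }\mathrm{SU}(N),\\ \cos^2(\pi x)&\text{for }\mathrm U(N).\end{cases}
\tag{2}
$$

Each function $f$ in (1) and (2) is smooth, even, $1$-periodic and independent of $N$. For the Gaussian series, smoothness follows from the locally uniform convergence of all its differentiated series. That series has $f(0)=\theta(q)$, and the other functions have $f(0)=1$.

## 3. The torus and the Klein bottle

By (1) and (2), the first two rows of the theorem follow from the next statement.

**Proposition 1.** *Let $0<q<1$, and let $f$ be an even, $1$-periodic $C^2$ function. As $N\to\infty$,*

$$
\sum_{\lambda\in W}f(\bar\lambda)\,q^{L+V}\to\frac{f(0)}{\phi(q)^2},
\qquad
\sum_{\lambda\in S}f(\bar\lambda)\,q^{L+V}\to\frac{f(0)}{\phi(q^2)} .
$$

*Proof.* The gap $m_k$ occurs in $\lambda_i-\lambda_j$ exactly when $i\le k<j$. Hence

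$$
L=\sum_{k=1}^{N-1}a_km_k,\qquad\text{where}\quad a_k=a_{N-k}=\frac{k(N-k)}N\ge\frac{\min(k,N-k)}2 .
$$

For $A=W$ or $A=S$, put $P_A(q)=\sum_{\lambda\in A}q^L$. Summing one geometric series for each free gap gives

$$
P_W(q)=r_N\prod_{1\le k<N/2}(1-q^{a_k})^{-2},\qquad
P_S(q)=r_N\prod_{1\le k<N/2}(1-q^{2a_k})^{-1}.
$$

The factor $r_N$ accounts for the middle gap. It is $(1-q^{N/4})^{-1}$ for even $N$ and $1$ for odd $N$, so $r_N\to1$. In these products $a_k\ge k/2$, and $a_k\to k$ for each fixed $k$. Since $\sum_k-\log(1-q^{k/2})<\infty$, dominated convergence applied to the logarithms gives, for every $q\in(0,1)$,

$$
P_W(q)\to\phi(q)^{-2},\qquad P_S(q)\to\phi(q^2)^{-1}. \tag{3}
$$

It remains to replace $f(\bar\lambda)q^V$ by $f(0)$. We have

$$
\operatorname{dist}(\bar\lambda,\mathbb Z)^2\;\le\;V\;\le\;\frac{(\lambda_1-\lambda_N)\,L}{N}\;\le\;\frac{2L^2}{N}. \tag{4}
$$

The first inequality holds because every $\lambda_i$ is an integer. The second uses $0\le\lambda_i-\lambda_j\le\lambda_1-\lambda_N$ for $i<j$. The third uses $\lambda_1-\lambda_N=\sum_km_k$ and $a_k\ge\frac12$.

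Since $f'(0)=0$, Taylor's formula and periodicity give $|f(x)-f(0)|\le\frac12\|f''\|_\infty\operatorname{dist}(x,\mathbb Z)^2$. Also $0\le1-q^V\le V\log(1/q)$, and $t^2q^{t/2}$ is bounded for $t\ge0$. So (4) gives

$$
\big|f(\bar\lambda)q^V-f(0)\big|\le CV\le\frac{2CL^2}{N}\le\frac{C'}{N}\,q^{-L/2},
$$

where $C$ and $C'$ depend only on $f$ and $q$. Multiply by $q^L$ and sum over $A$:

$$
\Big|\sum_{\lambda\in A}f(\bar\lambda)\,q^{L+V}-f(0)P_A(q)\Big|\le\frac{C'}{N}\,P_A(\sqrt q).
$$

The right side tends to $0$ by (3) applied to $\sqrt q$. The claim now follows from (3) applied to $q$. $\square$

## 4. Higher genus

**Proposition 2.** *As $N\to\infty$,*
$$\sum_{\lambda\in W\setminus\{0\}}d_\lambda^{-2}\to0,\qquad \sum_{\lambda\in S\setminus\{0\}}d_\lambda^{-1}\to0 .$$

*Proof.* Put $x_k=m_k+1\ge1$. By the arithmetic–geometric mean inequality, the factor of $d_\lambda$ indexed by $(i,j)=(i,i+\ell)$ satisfies

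$$
\frac{x_i+\dots+x_{i+\ell-1}}{\ell}\ \ge\ (x_i\cdots x_{i+\ell-1})^{1/\ell}.
$$

Fix $\ell\in\{1,\dots,N-1\}$. The intervals $\{i,\dots,i+\ell-1\}$, for $1\le i\le N-\ell$, cover $\{1,\dots,N-1\}$. So the product of the factors with $j-i=\ell$ is at least $(x_1\cdots x_{N-1})^{1/\ell}$. Multiplying over $\ell$ and using $\sum_{\ell=1}^{N-1}1/\ell\ge\log N$, we obtain

$$
d_\lambda\ge(x_1\cdots x_{N-1})^{\log N}.
$$

On $W$, the $x_k$ range independently over the positive integers. On $S$, they come in equal pairs, apart from at most one middle variable. With $\zeta$ the Riemann zeta function, it follows that

$$
\sum_{\lambda\in W}d_\lambda^{-2}\le\zeta(2\log N)^N,\qquad
\sum_{\lambda\in S}d_\lambda^{-1}\le\zeta(2\log N)^{N/2}\,\zeta(\log N). \tag{5}
$$

For $s\ge2$ we have $1\le\zeta(s)\le1+2^{-s}+\int_2^\infty t^{-s}\,dt\le1+3\cdot2^{-s}$. Thus $\zeta(\log N)\to1$, and

$$
1\le\zeta(2\log N)^N\le\exp\big(3N\cdot4^{-\log N}\big)=\exp\big(3\,(e/4)^{\log N}\big)\to1,
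$$

because $4>e$. So both bounds in (5) tend to $1$, which is the contribution of $\lambda=0$. $\square$

**Orientable surfaces with $g\ge2$.** In (1), the term $\lambda=0$ equals $f(0)$. Since $q^{L+V}\le1$ and $d_\lambda\ge1$,

$$
\big|Z_G(g,T)-f(0)\big|\le\|f\|_\infty\sum_{\lambda\in W\setminus\{0\}}d_\lambda^{-2}\to0 .
$$

This gives the limit $\theta(q)$ for $\mathrm U(N)$ when $T>0$, and the limit $1$ for $\mathrm{SU}(N)$ when $T\ge0$.

**Non-orientable surfaces with $g\ge3$.** By Section 2, for either group, every non-zero term of $Z_G^-(g,T)$ comes from some $\lambda\in S$. Each $\lambda\in S$ gives at most one such term, and its absolute value is at most $d_\lambda^{-1}$. The weight $\lambda=0$ gives the trivial representation, whose term is $1$. Hence, for every $T\ge0$,

$$
\big|Z^-_G(g,T)-1\big|\le\sum_{\lambda\in S\setminus\{0\}}d_\lambda^{-1}\to0 .
$$

This completes the proof of the theorem. $\blacksquare$
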